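\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title[Entire zero mean curvature graphs]{Entire zero mean curvature graphs with a spacelike point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

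\begin{document}

\begin{abstract}
We show that an entire zero mean curvature graph in Lorentz-Minkowski
$3$-space with at least one spacelike point is real analytic and has no
degenerate lightlike points. Over a timelike plane, it must be a plane.
Over a spacelike plane, the non-planar ones correspond bijectively to the
complete Euclidean minimal graphs over convex domains which are bounded by
vertical lines. This answers two questions of Akamine, Umehara and Yamada.
The proof uses the duality between folds and conelike singularities, which
turns the conjugate maxface into the gradient of a convex function.
\end{abstract}
\maketitle

\section*{Introduction}
\begingroup
\renewcommand{\theequation}{\arabic{equation}}
In \cite{FSUY}, the singularities of a maxface in Lorentz-Minkowski
$3$-space $(L^3;t,x,y)$ were recognized from its Weierstrass data
$(g,\omega)$. This showed that the conjugation
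$(g,\omega)\mapsto(g,i\omega)$ exchanges cuspidal cross caps and
swallowtails. In this paper, we apply this idea of trading a singularity
for its dual to a global problem, the Bernstein problem for the
{\em zero mean curvature} (ZMC) equation
\begin{equation}\label{eq:zmc}
 (1-\phi_y^2)\phi_{xx}+2\phi_x\phi_y\phi_{xy}+(1-\phi_x^2)\phi_{yy}=0 .
\end{equation}

A point of the graph $t=\phi(x,y)$ is spacelike, timelike or lightlike
according as $B=1-|\nabla\phi|^2$ is positive, negative or zero. A
lightlike point is {\em degenerate} if $dB=0$ there. Calabi \cite{C}
proved that an entire solution with $B>0$ everywhere is affine. On the
other hand, Kobayashi \cite{K} found the entire solutions $x\tanh y$ and
$\log(\cosh x/\cosh y)$, which are of {\em mixed type}: they have both
spacelike and timelike points. A large family of maxfaces including these
two, the {\em Kobayashi surfaces}, was introduced in \cite{FKKRUY},
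together with sufficient conditions for them to extend to entire graphs.
Akamine, Umehara and Yamada \cite{AUY} extended Calabi's theorem to
solutions with a spacelike point and no timelike points (see also
\cite{AHUY}). They asked the following two questions.
\begin{itemize}
 \item Can an entire ZMC graph of mixed type have a degenerate lightlike
       point?
 \item Is there an entire ZMC graph of mixed type which does not come from
       a Kobayashi surface?
\end{itemize}
Locally, a ZMC surface can change type along a line of degenerate points
\cite{line}, so the first question is a global one.

We shall answer both questions, and classify all entire solutions of
\eqref{eq:zmc} that have a spacelike point. We call a $C^\infty$-surface
$S\subset L^3$ an {\em entire graph in the direction $e\ne0$} if the
projection along $e$ maps $S$ diffeomorphically onto $L^3/\R e=\R^2$.

\begin{introtheorem}\label{thm:A}
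 Let $S$ be an entire ZMC graph, in any direction, with a spacelike point.
 Then $S$ is real analytic and has no degenerate lightlike points. Its
 spacelike set $\Omega\subset\R^2$ is connected and simply connected. The
 complement of $\Omega$ is a locally finite disjoint union of unbounded
 closed convex sets with timelike interiors, and it is empty only when $S$
 is a plane.
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
 If moreover the direction is spacelike, then $S$ is a plane. In other
 words, a $C^\infty$-solution on $\R^2$ of the Born--Infeld equation
 \[
  (1+\phi_x^2)\phi_{tt}-2\phi_t\phi_x\phi_{tx}-(1-\phi_t^2)\phi_{xx}=0
 \]
 is affine as soon as $\phi_t^2-\phi_x^2>1$ at one point.
\end{introtheorem}

By a {\em Scherk graph} we mean a minimal immersion $Y\colon\Sigma\to\R^3$
of a connected surface with non-empty boundary into Euclidean space, such
that
\begin{itemize}
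 \item the induced metric is complete;
 \item each boundary component is mapped onto a vertical line;
 \item the interior is mapped diffeomorphically onto the graph of a smooth
       function over a convex domain.
\end{itemize}

\begin{introtheorem}\label{thm:C}
 Up to translations, there is a bijection between the non-affine entire
 solutions of \eqref{eq:zmc} with a spacelike point and the Scherk graphs.
 The timelike components of a solution correspond to the vertical lines
 bounding its Scherk graph.
\end{introtheorem}

\begin{introtheorem}\label{thm:D}
 \begin{enumerate}
  \item An entire solution of \eqref{eq:zmc} of mixed type has finitely
        many timelike components if and only if it is the analytic
        extension of a Kobayashi surface.
  \item A Kobayashi surface extends to an entire graph over the $xy$-plane
        if and only if $\arg g$ varies by at most $\pi$ along each of its
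        singular curves.
  \item Every such graph with simple ends is a limit, in the compact open
        $C^\infty$-topology, of entire solutions which have infinitely
        many timelike components and whose spacelike part has uncountably
        many ends.
 \end{enumerate}
\end{introtheorem}
Thus the answer to the first question is negative, and the answer to the
second is affirmative.
\endgroup

The dual pair used in the proofs is the limiting case of the one in
\cite{FSUY}. The real part of $dg/(g^2\omega)$, which vanishes at a
cuspidal cross cap, vanishes identically along a {\em fold}. The imaginary
part, which vanishes at a swallowtail, vanishes identically along a
{\em conelike} singularity. This duality goes back to Kim and Yang
\cite{KY}. The spacelike part of $S$ is a maxface with folds, so its
conjugate collapses each singular curve to a point. Our main observation
is that the conjugate, extended by constants over the timelike components,
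is the gradient of a single convex function. The transformation in
Nitsche's proof \cite{N} of Bernstein's theorem then works in spite of the
change of type.

The local Lemmas~\ref{lem:line}--\ref{lem:fold} are essentially known
\cite{Gu,Kl,fluid}. We prove them because analyticity is not assumed here.
For bounded polygons, the relation between Jenkins--Serrin graphs and
maximal surfaces was studied by Akamine and Fujino \cite{AF}.

\section{Lightlike points}\label{sec:light}

Let $S$ be an entire graph in the direction $e$. Take linear coordinates
$(x_1,x_2,x_3)$ with $e=\partial/\partial x_3$, so that $S$ is the zero
set of $F=x_3-\phi(x_1,x_2)$. We identify $S$ with the $x_1x_2$-plane.
Let $n$ be the Lorentzian gradient of $F$ and set $B:=-\inner nn$. Then
$S$ is a {\em ZMC surface} if
\[
 \inner nn\,\Box F=D^2F(n,n).
\]
For $e=\partial/\partial t$, these are the function $B$ and the equation
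of the introduction. The ZMC condition, the causal type and degeneracy are
unchanged when $F$ is multiplied by a nowhere vanishing function, so they
do not depend on $e$.

From now on, $S$ is a ZMC surface. Let $V$ be the projection of $n$ to
$\R^2$. Then
\begin{equation}\label{eq:VB}
 dB(V)=-2D^2F(n,n)=2(\Box F)B .
\end{equation}
At a lightlike point, $n$ is tangent to $S$, so $V\neq0$ there.

\begin{lemma}\label{lem:line}
 Let $c$ be the maximal integral curve of $V$ through a lightlike point.
 Then $B=0$ along $c$, and one of the following holds.
 \begin{enumerate}
  \item $c$ is an entire straight line of degenerate points.
  \item $dB\ne0$ along $c$, the vectors $c'$ and $c''$ are linearly
        independent, and $c''$ points to the timelike side.
 \end{enumerate}
\end{lemma}
\begin{proof}
 By \eqref{eq:VB}, $B\circ c=0$. Differentiating \eqref{eq:VB}, we see
 that the Lie derivative of $dB$ by $V$ equals $2(\Box F)\,dB$ along $c$.
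 Hence $dB$ vanishes everywhere or nowhere on $c$. The lift $\gamma$ of
 $c$ to $S$ satisfies $\gamma'=n$ and $\gamma''=D_nn=-\frac12\nabla B$,
 where $\nabla$ is the Lorentzian gradient. If $dB=0$, this gives (1).

 If $dB\neq0$, then $\gamma''$ is not parallel to $n$, because $dF(e)=1$
 and $dB(e)=0$. Being orthogonal to $n$, it is then a spacelike tangent
 vector of $S$. So $c'$ and $c''$ are independent, and
 $dB(c'')=-2\inner{\gamma''}{\gamma''}<0$.
\end{proof}

We denote by $f$ the position vector of $S$ and put
$\ell(\theta):=(1,\cos\theta,\sin\theta)$.

\begin{lemma}\label{lem:time}
 Near a timelike point, write the two null tangent directions as $\ell(a)$
 and $\ell(b)$. If the functions $(a,b)$ form a coordinate system, then
 $f_{ab}=0$.
\end{lemma}
\begin{proof}
 The second fundamental form vanishes on the pair $(\ell(a),\ell(b))$.
 Hence the derivative of $\ell(a)$ in the direction $\ell(b)$ is tangent
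 to $S$. It is orthogonal to $\ell(a)$ and has zero $t$-component, so it
 vanishes. Thus $a$ is constant along $\ell(b)$, that is, $f_b$ is parallel
 to $\ell(b)$. Likewise $f_a$ is parallel to $\ell(a)$. So $f_{ab}$ is
 parallel to both, and is zero.
\end{proof}

\begin{lemma}\label{lem:fold}
 Near a non-degenerate lightlike point, the lightlike set is a real
 analytic null curve $\gamma(\theta)$ with $\gamma'(\theta)$ parallel to
 $\ell(\theta)$. The spacelike and timelike sides are parametrized
 respectively by
 \begin{equation}\label{eq:fold}
  \Re\gamma(w)\quad(\Im w>0),\qquad
  \frac{\gamma(a)+\gamma(b)}2\quad(a<b),
 \end{equation}
 and $w$ is a conformal coordinate.

 Conversely, for any real analytic null curve $\gamma$ with
 $\gamma'\wedge\gamma''\neq0$, the two maps \eqref{eq:fold} fit together
 along $\gamma$ to a real analytic immersed ZMC surface.
\end{lemma}
\begin{proof}
 Locally we may write $S$ as $t=\phi(x,y)$, with $B=1-|\nabla\phi|^2$. Put
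 $\theta:=\arg(\phi_x+i\phi_y)$. Along the lightlike curve, $\nabla\phi$
 is the unit tangent vector of its projection. So $(\theta,B)$ is a
 coordinate system, by Lemma~\ref{lem:line}.

 On the spacelike side, the Gauss map is
 \begin{equation}\label{eq:gauss}
  g=\frac{\phi_x+i\phi_y}{1+\sqrt B}=e^{iw},\qquad
  w:=\theta+i\operatorname{artanh}\sqrt B .
 \end{equation}
 It is conformal, up to orientation, because the mean curvature vanishes.
 Regard $f$ as a function of $w$ through
 $(\theta,B)=(\Re w,\tanh^2\Im w)$. Then $f$ is smooth, even in $\Im w$,
 and harmonic off the real axis. Hence it is harmonic, and
 $f=\Re\gamma(w)$ with $\gamma$ holomorphic and real on the real axis.

 On the timelike side, the null directions have the angles
 $\theta\mp\arctan\sqrt{-B}$. Regard $f$ as a function of $(a,b)$ through
 $(\theta,B)=\bigl(\frac{a+b}2,-\tan^2\frac{b-a}2\bigr)$. Then $f$ is
 smooth and symmetric, $f(a,a)=\gamma(a)$, and $f_{ab}=0$ by
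 Lemma~\ref{lem:time}. This proves \eqref{eq:fold}.

 Finally, the two maps \eqref{eq:fold} are the parts $\tau<0$ and $\tau>0$
 of
 \[
  \Phi(\theta,\tau)=\sum_{k\ge0}\frac{\gamma^{(2k)}(\theta)}{(2k)!}\tau^k .
 \]
 This is an analytic immersion near $\tau=0$ if
 $\gamma'\wedge\gamma''\ne0$. It has zero mean curvature off $\tau=0$,
 and so satisfies the ZMC equation everywhere.
\end{proof}

\begin{lemma}\label{lem:mid}
 Let $\gamma$ be a null curve whose projection $c$ has nowhere vanishing
 curvature and parametrizes the boundary of an unbounded closed convex set
 $D\subset\R^2$. Then no two tangent lines of $c$ are parallel, and
 $(\gamma(a)+\gamma(b))/2$, $a<b$, is a timelike ZMC graph over $\Int D$.
\end{lemma}
\begin{proof}
 If two tangent lines were parallel, $D$ would lie in the strip between
 them. Being unbounded, it would contain a ray on each of them, which
 contradicts strict convexity. So $\Psi(a,b):=(c(a)+c(b))/2$ is a local
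 diffeomorphism of $\{a<b\}$ into $\Int D$.

 It is also proper. Indeed, chords whose midpoints converge in $\Int D$
 cannot shrink to a point, and they cannot become infinitely long because
 $D$ contains no line. Thus $\Psi$ is a covering of $\Int D$, hence a
 diffeomorphism. A sum of two null curves with independent tangents is
 timelike and has zero mean curvature.
\end{proof}

By Lemma~\ref{lem:line}, the degenerate points form a closed union of
disjoint, hence parallel, lines. Each component of its complement is an
open strip, an open half-plane or $\R^2$.

\begin{proposition}\label{prop:structure}
 Let $U$ be such a component containing a spacelike point, and put
 $\Omega:=U\cap\{B>0\}$. Then $U\setminus\Omega$ is a disjoint union of
 unbounded closed convex sets $D_j\subset U$, and this family is locally
 finite in $\R^2$. Each $\partial D_j$ is a non-degenerate lightlike
 curve. Over $\Int D_j$, the surface $S$ is the graph given by
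 Lemma~\ref{lem:mid}.
\end{proposition}
\begin{proof}
 Let $c$ be a component of the closed submanifold $U\cap\{B=0\}$ of $U$.
 It is an integral curve of $V$. It is not a circle, because $t$ is
 monotone along a null curve. So $c$ divides $U$ into two domains. Let
 $D^\circ$ be the one into which $c''$ points. It has a local supporting
 line at every boundary point, so it is convex by Tietze's theorem
 (see \cite{V}).

 The convex arc $c$ has no end point in $\R^2$. Indeed, such a point would
 be lightlike, so $V\neq0$ there, and $c$ would reach it in finite time.
 Therefore $c=\partial D^\circ$, and $D:=D^\circ\cup c$ is closed, convex
 and unbounded.

 Let $\tilde S$ be the graph over $\Int D$ given by Lemma~\ref{lem:mid},
 where the lift $\gamma$ of $c$ is parametrized by $\theta$. Call $(a,b)$
 {\em good} if $S$ and $\tilde S$ agree over a neighborhood of $\Psi(a,b)$
 in $D$. This is an open condition, and the diagonal points are good by
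 Lemma~\ref{lem:fold}. Suppose that some point is not good. Minimizing
 $b-a$ over a compact triangle, we find such a point $(a,b)$ for which all
 other $(a',b')$ with $a\le a'\le b'\le b$ are good.

 At $\Psi(a,b)$, the two surfaces have the same jets. So both are timelike
 there, and both are parametrized nearby by the angles $(a',b')$ of their
 null directions. By Lemma~\ref{lem:time}, the difference of the two
 parametrizations has the form $\alpha(a')+\beta(b')$. It vanishes near
 $(a+\varepsilon,b)$ and near $(a,b-\varepsilon)$ for small
 $\varepsilon>0$. Hence $\beta$ is constant near $b$ and $\alpha$ is
 constant near $a$. So $(a,b)$ is good, a contradiction. Thus $S=\tilde S$
 over $\Int D$.

 In particular, $\Int D$ is timelike, so the sets $D_j$ obtained from
 different curves are disjoint. Every timelike component in $U$ has a
 boundary point in $U$, and is therefore one of the $\Int D_j$.

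 Finally, suppose that infinitely many $D_j$ accumulate at $p\in\R^2$.
 Then so do their boundaries, so $p$ is lightlike and $V(p)\ne0$. Take a
 short segment $I$ through $p$ which $V$ crosses transversally, always in
 the same sense. Infinitely many $\partial D_j$ cross $I$, so one of the
 disjoint intervals $D_j\cap I$ lies in the interior of $I$. The curve
 $\partial D_j$ crosses $I$ in opposite senses at the two ends of this
 interval. This is impossible for an integral curve of $V$.
\end{proof}

\section{The conjugate maxface}\label{sec:conj}

We keep the notation of Proposition~\ref{prop:structure}. The set
\[
 \Sigma:=U\setminus\bigcup_j\Int D_j
\]
is a bordered Riemann surface. Its charts are the isothermal coordinates
of $\Omega$ and, along the boundary, the coordinates $w$ of
Lemma~\ref{lem:fold}. Let $M$ be its double. By \eqref{eq:fold} and
\eqref{eq:gauss}, $f$ extends to an even harmonic map $M\to L^3$, and $g$
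extends by reflection to a map $M\to\C\cup\{\infty\}$ which is meromorphic
for a suitable orientation.

Thus $f$ is a maxface with folds along $\partial\Sigma$. Its conjugate is
locally $\Im\gamma(w)$, up to sign and an additive constant. So the
conjugate is constant on each singular curve, which allows the following
construction. We denote by $G=(G_{jk})$ the induced metric of $S$ in the
coordinates $(x_1,x_2)$. Its determinant is a positive constant multiple
of $B$.

\begin{proposition}\label{prop:convex}
 There is a convex $C^1$-function $v$ on $U$ with the following properties.
 \begin{enumerate}
  \item $D^2v=G/\sqrt{\det G}$ on $\Omega$, and $v$ is affine on each $D_j$.
  \item If $\nabla v=(\xi_1,\xi_2)$, then $x_1+i\xi_2$ and $x_2-i\xi_1$
        are holomorphic on $\Omega$.
  \item $|\nabla v(p)|\to\infty$ as $p$ tends to a point of $\partial U$.
 \end{enumerate}
\end{proposition}
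\begin{proof}
 Since $x_1$ and $x_2$ are harmonic on $\Omega$, the forms
 \[
  -*dx_2=\frac{G_{11}dx_1+G_{12}dx_2}{\sqrt{\det G}},\qquad
  *dx_1=\frac{G_{21}dx_1+G_{22}dx_2}{\sqrt{\det G}}
 \]
 are closed. Their local primitives are components of the conjugate
 maxface, up to sign. Hence they are continuous up to $\partial D_j$ and
 constant there, and they extend by constants into $D_j$. As $U$ is simply
 connected, we obtain continuous functions $\xi_1,\xi_2$ on $U$ which
 satisfy (2) and are constant on each $D_j$.

 The form $\xi_1dx_1+\xi_2dx_2$ is continuous, and it is closed off the
 curves $\partial D_j$. So it equals $dv$ for a $C^1$-function $v$
 satisfying (1). A compact segment in $U$ meets these curves in finitely
 many points, and $D^2v\ge0$ elsewhere. Hence $v$ is convex.

 Let $p_0\in\partial U$. After a rotation and a translation, the degenerate
 line through $p_0$ is $\{x_1=0\}$. By local finiteness, a half-disc
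 centered at $p_0$ lies in $\Omega$. There $B=O(x_1^2)$. Moreover
 $G_{11}(p_0)>0$, since $G(p_0)$ has rank one and its kernel is spanned by
 $\partial/\partial x_2$. Therefore
 $\partial\xi_1/\partial x_1\ge C/|x_1|$ near $p_0$ for some $C>0$.
 Integration gives (3).
\end{proof}

The next lemma is standard, and will be used twice. Let $\Delta$ be the
open unit disc.

\begin{lemma}\label{lem:para}
 Let $\Sigma$ be a bordered Riemann surface with double $M$. Suppose that
 there are compactly supported Lipschitz functions $\chi_R$ on $\Sigma$,
 equal to $1$ on any given compact set for large $R$, whose Dirichlet
 integrals tend to $0$ as $R\to\infty$. Then every positive harmonic
 function on $M$ is locally constant.

 If moreover $\partial\Sigma\neq\emptyset$ and the interior of $\Sigma$ is
 conformally a disc, then $\Sigma\cong\overline\Delta\setminus E$ and
 $M\cong(\C\cup\{\infty\})\setminus E$, where $E\subset\partial\Delta$ is
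 closed and contains no arc.
\end{lemma}
\begin{proof}
 Extend $\chi_R$ evenly to $M$. If $k>0$ is harmonic, then integration by
 parts gives $\int\chi_R^2|d\log k|^2\le4\int|d\chi_R|^2$, so $dk=0$.

 The Riemann map of the interior extends by reflection to a holomorphic map
 from $M$ to the sphere. It is open, and injective off $\partial\Sigma$, so
 it is injective. Let $E$ be the complement of its image. If $E$ contained
 an arc, $M$ would carry a non-constant bounded holomorphic function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
 Define $\zeta\colon U\to\C$ by
 \begin{equation}\label{eq:zeta}
  \zeta:=(x_1+\xi_1)+i(x_2+\xi_2)=(x_1+i\xi_2)+i(x_2-i\xi_1).
 \end{equation}
 It is holomorphic on $\Omega$. By the convexity of $v$, we have
 $|\zeta(p)-\zeta(q)|\ge|p-q|$. Together with
 Proposition~\ref{prop:convex}\,(3), this shows that $\zeta$ is injective
 and proper on $U$, and hence on its closed subset $\Sigma$.

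 Let $\chi_R$ be $1$ for $|\zeta|\le R$, be $\log(R^2/|\zeta|)/\log R$ for
 $R\le|\zeta|\le R^2$, and be $0$ elsewhere. By conformal invariance, its
 Dirichlet integral over $\Sigma$ is at most $2\pi/\log R$. So
 Lemma~\ref{lem:para} applies.

 If $U\neq\R^2$, some non-constant affine function of $(x_1,x_2)$ is
 positive on $U$. It gives a positive harmonic function on $M$ which is
 not locally constant, a contradiction. Hence $U=\R^2$, and there are no
 degenerate points.

 The surface is analytic over $\Omega$ because $f$ is harmonic, and near
 each $D_j$ by Lemma~\ref{lem:fold} and
 Proposition~\ref{prop:structure}. A segment joining two points of $\Omega$
 meets finitely many $D_j$, and it can be rerouted along their boundaries
 and pushed into $\Omega$. So $\Omega$ is connected. It is simply connected
 because every $D_j$ is unbounded. If $\Omega=\R^2$, then $1-\Re g$ is a
 positive harmonic function on it. Then $g$ is constant and $S$ is a plane.
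\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
 We may assume $e=\partial/\partial y$. The vector $(1+|g|^2,2\Re g,2\Im g)$
 is normal to $S$, and it is never orthogonal to $e$. Hence $\Im g$ has a
 constant sign on $\Sigma$. Since the reflection sends $g$ to $1/\bar g$,
 the map $g$ is finite on $M$ and $\Im g$ has the same sign there. By
 Lemma~\ref{lem:para}, $g$ is constant. Then \eqref{eq:gauss} shows that
 there are no folds, and $S$ is a plane.
\end{proof}

\begin{remark}
 A spacelike point is needed in Theorem~\ref{thm:A}. For any smooth
 function $k$, the function $y+k(x)$ solves \eqref{eq:zmc}, and it has a
 degenerate line at each critical point of $k$.

 Theorem~\ref{thm:B} does not hold for null directions. The cubic
 $t+x=(t-x)y-(t-x)^3/6$ is an entire ZMC graph of mixed type in a null
 direction. We do not classify such graphs beyond Theorem~\ref{thm:A}.
\end{remark}

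\section{Scherk graphs}\label{sec:scherk}

From now on, $e=\partial/\partial t$ and $(x_1,x_2)=(x,y)$. For a convex
function $u$, we denote by $\partial u$ its subdifferential, by $u^*$ its
Legendre transform, and by $\dom u$ the set where it is finite. We use the
following two facts.

\begin{fact}[{\cite[Theorems 23.4, 23.5, 24.4]{R}}]\label{fact:convex}
 Let $u\colon\R^2\to\R\cup\{+\infty\}$ be convex, lower semicontinuous and
 not identically $+\infty$. Then $\partial u$ has a closed graph, and
 $p\in\partial u(\xi)$ if and only if $\xi\in\partial u^*(p)$. The closed
 convex set $\partial u(\xi)$ is non-empty and bounded if and only if
 $\xi\in\Int\dom u$.
\end{fact}

\begin{fact}[{\cite[Proposition 2.14, Theorem 4.20]{P}}]\label{fact:GH}
 Let $Z\colon\Delta\to\C$ be holomorphic and injective. Let $\Gamma$ be a
 curve in $\Delta$ which starts at $0$ and leaves every compact set, and
 suppose that $Z(\Gamma)$ has finite length. Then $\Gamma$ converges to a
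 point $z_0\in\partial\Delta$. Moreover, the image of the radius $[0,z_0)$
 has finite length {\rm(}the Gehring--Hayman theorem{\rm)}.
\end{fact}

\begin{proposition}\label{prop:forward}
 Let $\phi$ be a non-affine entire solution of \eqref{eq:zmc} with a
 spacelike point. Then $Y:=(\nabla v,\phi)\colon\Sigma\to\R^3$ is a Scherk
 graph.
\end{proposition}
\begin{proof}
 Take an orthonormal frame of $\R^2$ whose first vector is parallel to
 $\nabla\phi$. In it, $G=\operatorname{diag}(B,1)$ and
 $D^2v=\operatorname{diag}(\sqrt B,1/\sqrt B)$. So the metric induced by
 $Y$ is $\operatorname{diag}(1,1/B)=G/B$. Thus $Y$ is conformal and
 harmonic, hence minimal.

 By Theorem~\ref{thm:A}, $\partial\Sigma\neq\emptyset$. Along
 $\partial D_j$, the gradient $\nabla v$ is constant and $\phi$ is an
 arc-length parameter. So $Y$ is an immersion up to the boundary, and it
 maps $\partial D_j$ onto a vertical line. Its metric dominates
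 $dx^2+dy^2$ and $\Sigma$ is closed in $\R^2$, so it is complete.

 By Fact~\ref{fact:convex}, the convex domain $P:=\Int\dom v^*$ is the set
 of $\xi$ for which the convex set $(\nabla v)^{-1}(\xi)$ is non-empty and
 bounded. The fiber through a point of $D_j$ is unbounded. The fiber through
 a point of $\Omega$ is that point alone, because $D^2v>0$ there. Hence
 $\nabla v\colon\Omega\to P$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
 We construct the inverse of the map $\phi\mapsto Y$. Let
 $Y=(\xi,h)\colon\Sigma\to\R^2\times\R$ be a Scherk graph over $P$, and
 put $W:=\sqrt{1+|\nabla h|^2}$. Each boundary component of $\Sigma$ lies
 over a point of $\partial P$, which we call a {\em vertex}.

 \smallskip
 {\em Step 1: the maximal graph.}
 As in Proposition~\ref{prop:convex}, there is a strictly convex function
 $u$ on $P$ with
 \[
  D^2u=(I+\nabla h\otimes\nabla h)/W ,
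 \]
 and $(x,y):=\nabla u$ consists of harmonic conjugates of $\xi_2$ and
 $\xi_1$, up to sign. We extend $u$ to a lower semicontinuous convex
 function on $\R^2$, equal to $+\infty$ outside $\overline P$.

 In a frame adapted to $\nabla h$, the metric $ds^2$ of $Y$ is
 $\operatorname{diag}(W^2,1)$, and $D^2u=\operatorname{diag}(W,1/W)$. So
 $f:=(h,x,y)$ induces the metric $ds^2/W^2$ from $L^3$. Since $\nabla u$
 is injective, $f$ is a spacelike maximal graph over $\Omega:=\nabla u(P)$.

 The function $\zeta$ defined by \eqref{eq:zeta} is injective and
 holomorphic on the interior of $\Sigma$, and
 \begin{equation}\label{eq:bilip}
  |d\zeta|=(1+1/W)\,ds .
 \end{equation}
 Hence an intrinsic ball of radius $r$ has area at most $4\pi r^2$. By
 completeness, logarithmic cut-offs of the distance function satisfy the
 hypothesis of Lemma~\ref{lem:para}. The interior of $\Sigma$ is simply
 connected, and it carries a non-constant positive harmonic function since
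 $P\ne\R^2$. So it is conformally a disc, and we may write
 $\Sigma=\overline\Delta\setminus E$.

 \smallskip
 {\em Step 2: the folds.}
 Take a conformal coordinate $w$ at a boundary point, real on the boundary.
 There $\xi$ is constant, and by conformality the normal derivative of $h$
 vanishes. So $f$ extends to an even harmonic map on the double $M$.
 Locally $f=\Re\gamma(w)$, where $\gamma'=\rho\,\ell(\theta)$, the
 holomorphic functions $\rho$ and $\theta$ are real on the real axis, and
 $\rho\neq0$. The metric of $f$ is $|\rho|^2\sinh^2(\Im\theta)|dw|^2$.
 Therefore $\Im\theta\neq0$ off the real axis, which forces $\theta'\neq0$
 on it.

 Thus each boundary component gives an analytic null curve $\gamma$ to which
 Lemma~\ref{lem:fold} applies. Its projection $c$ has nowhere vanishing
 curvature, and $\nabla u$ covers the concave side of $c$ near each of its
 points. Since $h$ is an arc-length parameter, $c$ has infinite length in
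 both directions.

 Let $A$ be the corresponding vertex and put $D:=\partial u(A)$. By
 Fact~\ref{fact:convex}, $D$ is an unbounded closed convex set containing
 $c$. It is disjoint from $\Omega$ by the strict convexity of $u$. Hence
 $c\subset\partial D$. Since $\partial D$ is not straight, it is
 homeomorphic to $\R$, and so $c=\partial D$. In particular, every point
 of $D$ has a neighborhood contained in $D\cup\Omega$.

 Let $D'$ come from another boundary component, and suppose that it meets
 $D$. Then $D\cap D'$ is open and closed in both sets, so $D=D'$. Then
 $\nabla u$ would cover the concave side of $c$ twice, which is impossible.
 So these sets are pairwise disjoint.

 By Lemmas~\ref{lem:fold} and \ref{lem:mid}, the maximal graph therefore
 extends to an analytic solution $\phi$ of \eqref{eq:zmc} on the open set
 \[
  U:=\Omega\cup\bigcup_{A\text{ a vertex}}\partial u(A).
 \]

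 \smallskip
 {\em Step 3: $U=\R^2$.}
 By Lemma~\ref{lem:para}, $\Omega$ lies in no half-plane. So the convex set
 $\dom u^*\supset\Omega$ is $\R^2$. By Fact~\ref{fact:convex}, every point
 of $\R^2$ then belongs to $\partial u(A)$ for some $A\in\overline P$. It
 remains to show that a point $A\in\partial P$ with
 $\partial u(A)\neq\emptyset$ is a vertex.

 Choose linearly independent vectors $e_1,e_2$ with $A+e_j\in P$, and put
 \[
  \Gamma_j:=\{A+se_j\,;\,0<s\le1\},\qquad
  Z_j:=e_j\cdot\nabla u+i\det(e_j,\xi)\qquad(j=1,2).
 \]
 Each $Z_j$ is a linear combination of $x+i\xi_2$ and $y-i\xi_1$, so it is
 holomorphic on $\Delta$. It is injective, because $P$ is convex and
 $e_j\cdot\nabla u$ is strictly monotone on the lines parallel to $e_j$.

 Along $\Gamma_j$, the imaginary part of $Z_j$ is constant. Its real part is
 monotone, and is bounded below by $e_j\cdot p$ for any $p\in\partial u(A)$.
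 So $Z_j(\Gamma_j)$ has finite length. By Fact~\ref{fact:GH}, $\Gamma_j$
 converges to a point $z_j\in\partial\Delta$, and $Z_j([0,z_j))$ has finite
 length.

 Suppose first that $z_1\neq z_2$. Let $T$ be the closed triangle with
 corners $A$, $A+e_1$, $A+e_2$. Then $\partial T\setminus\{A\}$ is a
 cross-cut of $\Delta$ from $z_1$ to $z_2$, so $\Int T$ abuts on an open arc
 of $\partial\Delta$. This arc contains a point of $\partial\Sigma$, because
 $E$ contains no arc. The corresponding vertex lies in
 $T\cap\partial P=\{A\}$.

 Suppose next that $z_1=z_2$. Since $\zeta$ is a linear combination of $Z_1$
 and $Z_2$, the radius $[0,z_1)$ has finite length for $ds$, by
 \eqref{eq:bilip}. By completeness, $z_1\in\partial\Sigma$. Approaching it
 along $\Gamma_1$, we get $\xi(z_1)=A$. So $A$ is a vertex in both cases.

 \smallskip
 Thus $\phi$ is an entire solution of mixed type. In both constructions, the
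 Hessian of the convex function is the conformal structure normalized to
 have determinant one. Hence $u$ and $v$ are Legendre transforms of each
 other, up to translations. Since $\phi$ is analytic, it is determined by its
 spacelike part. So the two constructions are mutually inverse.
\end{proof}

\begin{remark}
 Classical Scherk graphs are the Jenkins--Serrin graphs \cite{JS} over
 convex polygons with boundary values $+\infty$ and $-\infty$ on alternate
 sides. Examples over unbounded polygons with infinitely many sides were
 constructed in \cite{MRT}. By Theorem~\ref{thm:C}, each of these gives an
 entire ZMC graph of mixed type.
\end{remark}

\section{Kobayashi surfaces}\label{sec:koba}

We write a maxface as $f=\Re\int(2g,1+g^2,i(1-g^2))\,\omega$, which differs
from \cite{FSUY} by the sign of $t$. Following \cite{FKKRUY}, a
{\em Kobayashi surface} of order $n\ge2$ is a maxface with the data
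\begin{equation}\label{eq:koba}
 g=c_0\prod_{k=1}^{n-1}\frac{z-b_k}{1-\bar b_kz},\qquad
 \omega=c_1\frac{\prod_{k=1}^{n-1}(1-\bar b_kz)^2}
               {\prod_{j=1}^{2n}(z-\alpha_j)}\,dz .
\end{equation}
Here $|b_k|<1$ and $|c_0|=|\alpha_j|=1$. The constant $c_1\neq0$ is chosen
so that $g\omega$ is real along $\partial\Delta$, which determines it up to
a real factor. The points $\alpha_j$ are the {\em ends}, and they are called
{\em simple} if they are distinct.

Put $E:=\{\alpha_1,\dots,\alpha_{2n}\}$. The singular curves are the arcs of
$\partial\Delta\setminus E$. Near a point of $\partial\Delta$, the function
$w=-i\log g$ is a coordinate, and
\begin{equation}\label{eq:local}
 f=\Re\int\ell(w)\rho(w)\,dw ,
\end{equation}
where $\rho\,dw=2g\omega$ is real on the real axis. So each singular curve
is a fold along a null curve $\gamma$. The {\em analytic extension} is
obtained by attaching to $f(\overline\Delta\setminus E)$ the surfaces
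$(\gamma(a)+\gamma(b))/2$, one for each singular curve.

\begin{proof}[Proof of Theorem~\ref{thm:D}\,{\rm(2)}]
 The projection $c$ of each $\gamma$ has infinite length in both directions,
 because $\rho$ has poles on $E$. Its tangent angle is $\arg g$, modulo
 $\pi$. If the extension is an entire graph, then $c$ is one of the curves
 $\partial D_j$. So $\arg g$ varies by at most $\pi$ along it, by
 Lemma~\ref{lem:mid}.

 Conversely, assume this bound. Then each $c$ is the graph of a convex
 function over an interval in a suitable direction, and it bounds an
 unbounded closed convex set. By Lemmas~\ref{lem:fold} and \ref{lem:mid},
 the projection of the analytic extension to $\R^2$ is a local
 diffeomorphism, and it is proper on each of the finitely many attached
 pieces. We claim that it is proper on $\overline\Delta\setminus E$ as well.

 After a rotation of the $xy$-plane, a given end is $w=0$ in
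 \eqref{eq:local}, where $\rho$ has a pole of order $k\geq1$. Write
 $w=re^{is}$ and let $r\to0$. If $k=1$, then $|x|$ grows like $|\log r|$.
 If $k=2$, then so does $|y|$. If $k\ge3$, then
 \[
  r^{k-1}x=a_1\cos(k-1)s+o(1),\qquad r^{k-2}y=a_2\cos(k-2)s+o(1),
 \]
 with $a_1a_2\neq0$, and the two cosines have no common zero. In all cases
 $|x|+|y|\to\infty$, which proves the claim.

 Thus the projection is a covering of $\R^2$ by a connected surface, and
 hence a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\,{\rm(1)}]
 The extension of a Kobayashi surface has finitely many timelike components
 by construction. Conversely, let $\phi$ be of mixed type with finitely many
 timelike components. The Gauss map is bounded and non-constant on $\Omega$,
 so $\Omega$ is conformally a disc. By Lemma~\ref{lem:para},
 $\Sigma=\overline\Delta\setminus E$. The set $E$ is finite, because it
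 contains no arc and its complement consists of finitely many arcs.

 Let $(g,\omega)$ be the Weierstrass data of $f$ on $M$. We have $|g|=1$
 only on these arcs, and $g$ is injective on each of them by
 Lemma~\ref{lem:mid}. By Picard's theorem, $g$ has no essential singularity.
 So $g$ is a Blaschke product, of degree $n-1\ge1$ say.

 Since $f$ is proper on $M$, the metric $(1+|g|^2)^2|\omega|^2$ is complete.
 Near a point of $E$, it is comparable to $|\omega|^2$. A zero-free
 holomorphic $1$-form which is complete at a puncture has a pole there
 \cite[Lemma 9.6]{O}. So $\omega$ has a pole at each point of $E$. Its zeros
 are the poles of $g$, counted twice, so it has $2n$ poles counted with
 multiplicity. Finally, $g\omega$ is real along $\partial\Delta$ by
 \eqref{eq:fold}. Hence $(g,\omega)$ has the form \eqref{eq:koba}.
\end{proof}

To prove the last assertion, we show that an end can be split into three by
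an arbitrarily small perturbation.

\begin{lemma}\label{lem:split}
 Let $\phi$ be an entire graph given by \eqref{eq:koba} with simple ends,
 and let $\alpha$ be an end. Then $\phi$ is a limit, in the compact open
 $C^\infty$-topology, of entire graphs $\phi_r$ given by Kobayashi surfaces
 of order $n+1$ with simple ends. Three ends of $\phi_r$ tend to $\alpha$,
 and the others tend to the other ends of $\phi$.
\end{lemma}
\begin{proof}
 For $0<r<1$, put
 \[
  g_r:=g\cdot\frac{r-\bar\alpha z}{1-r\bar\alpha z}.
 \]
 As $r\to1$, $g_r\to g$ locally uniformly away from $\alpha$. Cut
 $\partial\Delta$ at a point which is not an end. Choose increasing
 arguments $\vartheta$ of $g$ and $\vartheta_r$ of $g_r$ so that
 $\vartheta_r\to\vartheta$ before $\alpha$ and
 $\vartheta_r\to\vartheta+2\pi$ after $\alpha$. As new ends, take the points
 where $\vartheta_r$ has the following values:
 \begin{itemize}
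  \item $\vartheta(\alpha_j)$, for each $\alpha_j$ before $\alpha$;
  \item $\vartheta(\alpha)$, $\vartheta(\alpha)+\pi$ and
        $\vartheta(\alpha)+2\pi$;
  \item $\vartheta(\alpha_j)+2\pi$, for each $\alpha_j$ after $\alpha$.
 \end{itemize}
 They converge as stated. The increments of $\vartheta_r$ between
 consecutive new ends are the old increments together with $\pi$ and $\pi$.
 So Theorem~\ref{thm:D}\,(2) gives an entire graph $\phi_r$.

 In \eqref{eq:koba}, the factor $(z-\alpha)^{-1}$ of $\omega$ is replaced by
 $(1-r\bar\alpha z)^2$ divided by three linear factors tending to
 $z-\alpha$. Hence we can choose the constants so that $f_r\to f$ locally
 uniformly off $E$. Every point of the graph of $\phi$ has a chart given by
 $f$, by the map $\Phi$ of Lemma~\ref{lem:fold}, or by the midpoint map.
 The corresponding charts of $\phi_r$ converge to it with all derivatives.
 So $\phi_r\to\phi$.
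\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\,{\rm(3)}]
 For an entire solution of mixed type, the timelike components correspond
 to the arcs of $\partial\Delta\setminus E$, so they are cyclically ordered.
 Mark finitely many points in distinct timelike components. We claim that,
 for all sufficiently close entire solutions, these points stay in distinct
 timelike components and keep their cyclic order.

 Indeed, the segment between two marked points contains a spacelike point.
 This persists, and timelike components are convex, so the components stay
 distinct. The cyclic order is that of a system of arcs from a spacelike
 base point to the marked points, which are otherwise disjoint and each of
 which crosses $\{B=0\}$ once and transversally. Such a system also persists.

 Starting from $\phi_0=\phi$, we obtain $\phi_{k+1}$ from $\phi_k$ by
 applying Lemma~\ref{lem:split} to each of its ends in turn. We mark a point
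 in every new timelike component. The space $C^\infty(\R^2)$ is completely
 metrizable. So we can take the perturbations so small that $\phi_k$
 converges to a function $\phi_\infty$ arbitrarily close to $\phi$, which
 lies in the neighborhood given by the claim at every stage.

 Then $\phi_\infty$ is an entire solution of mixed type, and between any two
 of its marked components there is a third. Hence it has infinitely many
 timelike components. This dense order has uncountably many gaps, and they
 give distinct points of the set $E$ of $\phi_\infty$. Since $E$ is totally
 disconnected, its points are the ends of $\Sigma=\overline\Delta\setminus E$.
\end{proof}

\begin{example}
 The simplest entire graph with infinitely many timelike components is
 \[
  \sinh t=e^x\sin y,\qquad
  B=\frac{1-e^{2x}\cos^2y}{1+e^{2x}\sin^2y}.
 \]
 It is a Lorentzian counterpart of Scherk's doubly periodic surface, and we
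 claim no novelty for the formula. Its timelike components are the convex
 sets
 \[
  x>-\log|\cos y|,\qquad |y-k\pi|<\pi/2\qquad(k\in\boldsymbol Z).
 \]
 By Theorem~\ref{thm:D}\,(1), it does not come from a Kobayashi surface.
\end{example}

\begin{thebibliography}{FKKRUY}
\bibitem[AF]{AF}
 S. Akamine and H. Fujino,
 {\itshape Duality of boundary value problems for minimal and maximal
 surfaces}, arXiv:1909.00975.
\bibitem[AHUY]{AHUY}
 S. Akamine, A. Honda, M. Umehara and K. Yamada,
 {\itshape Bernstein-type theorem for zero mean curvature hypersurfaces
 without time-like points in Lorentz-Minkowski space},
 Bull. Braz. Math. Soc. {\bf 52} (2021), 175--181.
\bibitem[AUY]{AUY}
 S. Akamine, M. Umehara and K. Yamada,
 {\itshape Improvement of the Bernstein-type theorem for space-like zero
 mean curvature graphs in Lorentz-Minkowski space using fluid mechanical
 duality}, Proc. Amer. Math. Soc. Ser. B {\bf 7} (2020), 17--27.
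\bibitem[C]{C}
 E. Calabi,
 {\itshape Examples of Bernstein problems for some nonlinear equations},
 Proc. Sympos. Pure Math. {\bf 15} (1970), 223--230.
\bibitem[FKKRUY]{FKKRUY}
 S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara and K. Yamada,
 {\itshape Entire zero-mean curvature graphs of mixed type in
 Lorentz-Minkowski $3$-space}, Q. J. Math. {\bf 67} (2016), 801--837.
\bibitem[F+1]{fluid}
 S. Fujimori, Y. W. Kim, S.-E. Koh, W. Rossman, H. Shin, M. Umehara,
 K. Yamada and S.-D. Yang,
 {\itshape Zero mean curvature surfaces in Lorentz-Minkowski $3$-space and
 $2$-dimensional fluid mechanics},
 Math. J. Okayama Univ. {\bf 57} (2015), 173--200.
\bibitem[F+2]{line}
 \bysame,
 {\itshape Zero mean curvature surfaces in Lorentz-Minkowski $3$-space which
 change type across a light-like line},
 Osaka J. Math. {\bf 52} (2015), 285--297.
\bibitem[FSUY]{FSUY}
 S. Fujimori, K. Saji, M. Umehara and K. Yamada,
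 {\itshape Singularities of maximal surfaces},
 Math. Z. {\bf 259} (2008), 827--848.
\bibitem[G]{Gu}
 C. H. Gu,
 {\itshape The extremal surfaces in the $3$-dimensional Minkowski space},
 Acta Math. Sinica (N.S.) {\bf 1} (1985), 173--180.
\bibitem[JS]{JS}
 H. Jenkins and J. Serrin,
 {\itshape Variational problems of minimal surface type II},
 Arch. Rational Mech. Anal. {\bf 21} (1966), 321--342.
\bibitem[KY]{KY}
 Y. W. Kim and S.-D. Yang,
 {\itshape Prescribing singularities of maximal surfaces via a singular
 Bj\"orling representation formula},
 J. Geom. Phys. {\bf 57} (2007), 2167--2177.
\bibitem[Kl]{Kl}
 V. A. Klyachin,
 {\itshape Zero mean curvature surfaces of mixed type in Minkowski space},
 Izv. Math. {\bf 67} (2003), 209--224.
\bibitem[Ko]{K}
 O. Kobayashi,
 {\itshape Maximal surfaces in the $3$-dimensional Minkowski space $L^3$},
 Tokyo J. Math. {\bf 6} (1983), 297--309.
\bibitem[MRT]{MRT}
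 L. Mazet, M. M. Rodr\'iguez and M. Traizet,
 {\itshape Saddle towers with infinitely many ends},
 Indiana Univ. Math. J. {\bf 56} (2007), 2821--2838.
\bibitem[N]{N}
 J. C. C. Nitsche,
 {\itshape Elementary proof of Bernstein's theorem on minimal surfaces},
 Ann. of Math. {\bf 66} (1957), 543--544.
\bibitem[O]{O}
 R. Osserman, {\itshape A Survey of Minimal Surfaces}, Dover (1986).
\bibitem[P]{P}
 Ch. Pommerenke, {\itshape Boundary Behaviour of Conformal Maps},
 Springer-Verlag (1992).
\bibitem[R]{R}
 R. T. Rockafellar, {\itshape Convex Analysis},
 Princeton Univ. Press (1970).
\bibitem[V]{V}
 F. A. Valentine, {\itshape Convex Sets}, McGraw-Hill (1964).
\end{thebibliography}
\end{document}
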